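\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Piatetski-Shapiro phenomenon in weighted $\ell^2$-spaces]{The Piatetski-Shapiro phenomenon in weighted $\ell^2$-spaces via mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergqvist, Limani and Malman showed, for moment sequences $\omega$ of regular weights, that a compact subset of the circle carrying a distribution in $\ell^2(\omega)$ also carries a probability measure in $\ell^2(\omega)$. We characterize the log-convex sequences, and hence the moment sequences, for which this is true. It fails for some moment sequences arbitrarily close to $n^{-\alpha}$. For arbitrary sequences decreasing to zero, we solve the unilateral problem both for measures and for distributions. This answers two questions of Kozma and Olevskii.
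\end{abstract}
\maketitle

\section{Background}

\subsection{Distributions versus measures}
Let $\T=\R/2\pi\Z$. For a positive sequence $\omega$, let $\ell^2(\omega)$ be the space of distributions $S$ on $\T$ with
\[
\|S\|_\omega^2:=\sum_{k\in\Z}|\wh S(k)|^2\omega(|k|)<\infty .
\]
A compact set has \emph{positive $\omega$-capacity} if it supports a probability measure in $\ell^2(\omega)$, and \emph{zero $\omega$-capacity} otherwise. Beurling \cite{Be} (see also \cite{KS}) proved that the weights $(1+n)^{-\alpha}$, $0<\alpha\le1$, have the following property.
\begin{enumerate}
\item[(B)] \emph{Every compact set supporting a non-trivial distribution in $\ell^2(\omega)$ has positive $\omega$-capacity.}
\end{enumerate}
The failure of such a statement is known as the Piatetski-Shapiro phenomenon. It occurs in $c_0$ \cite{PS} and in $\ell^p$ for $p>2$ \cite{LO}. Beurling's theorem was recently extended to moment sequences
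\[
\omega(n)=\int_0^1r^nW(1-r)\,dr
\]
of non-negative integrable functions $W\in C^1(0,1]$.

\begin{thm}[Bergqvist--Limani--Malman, {\cite[Theorems 2.1 and 2.2]{BLM}}]\label{T:BLM}
Assume that
\begin{enumerate}
\item[$(C_1)$] $W$ is monotone,
\item[$(C_2)$] $\int_0^1W(t)\,dt/t=\infty$,
\item[$(C_3)$] $W(t)\le cW(t/2)$ for $0<t<1$, with some $c<2$.
\end{enumerate}
Then {\rm(B)} holds. Moreover, a compact set has positive $\omega$-capacity if it supports a non-trivial complex measure $\nu$ with $\sum_{n>0}|\wh\nu(n)|^2\omega(n)<\infty$.
\end{thm}

Condition $(C_2)$ says that $\sum\omega(n)=\infty$, without which every point has positive capacity. The other conditions are used in \cite{BLM} to obtain a Douglas formula, so that potentials can be truncated as in the theory of Beurling and Deny \cite{BD}. The theorem is presented there as support for the view that weighted $\ell^2$-spaces never exhibit the Piatetski-Shapiro phenomenon.

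\subsection{Unilateral problems}
For power weights, the second part of Theorem~\ref{T:BLM} can also be read off from the cyclic functions of Brown and Cohn \cite{BC} and of Chalmoukis and Hartz \cite{CH}. Less is known for distributions. Kozma and Olevskii \cite{KO} proved that if $0<\alpha\le1$ and a non-trivial distribution satisfies
\begin{equation}\label{E:KO}
\sum_{n>0}|\wh S(n)|^2n^{\alpha-1}<\infty,
\end{equation}
then its support has Hausdorff dimension at least $\alpha$. They asked whether \eqref{E:KO} with $\alpha=0$ forces positive logarithmic capacity. They also asked whether, for $0<\alpha<1$, a set of zero $\alpha$-dimensional Hausdorff measure can support a non-trivial $S$ satisfying \eqref{E:KO} and $\wh S(n)\to0$ as $|n|\to\infty$.

\subsection{Admissible weights}
We call a positive sequence $\omega$ \emph{admissible} if it is non-increasing, tends to zero, and is not summable. We extend it to an even function on $\R$ by letting $\psi:=-\log\omega$ be affine between consecutive integers, and put
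\[
B(N):=\int_0^N\omega(t)\,dt .
\]
The function $B$ is concave and unbounded, and $B(N)\asymp\sum_{0\le n\le N}\omega(n)$ for $N\ge1$. The weight is \emph{log-convex} if $\psi$ is concave on $[0,\infty)$. By the Cauchy--Schwarz inequality, every moment sequence is log-convex.

\section{Main results}

\subsection{The bilateral problem}
Our first result says that (B) can be tested on single intervals. For a positive function $w$ on $\R$, set
\[
\lambda_w(N):=\inf\Big\{\int_\R|\wh\varphi(t)|^2w(t)\,dt:\ \varphi\in C_0^\infty(-1/N,1/N),\ \int_\R\varphi=1\Big\}.
\]
If only $\varphi\ge0$ were allowed, then $\lambda_\omega(N)$ would be comparable to $B(N)$. Since distributions have finite order, we also need the weights $\omega^{(s)}(n):=\omega(n)+(1+n)^{-s}$.

\begin{thm}\label{T:ARCS}
For an admissible log-convex weight $\omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega$ has property {\rm(B)}.
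\item[(ii)] For every $s>1$ we have $\displaystyle\liminf_{N\to\infty}\lambda_{\omega^{(s)}}(N)/B(N)>0$.
\end{enumerate}
\end{thm}

If $\omega$ decays at most polynomially, (ii) simply reads $\lambda_\omega(N)\gtrsim B(N)$. The implication (i)$\Rightarrow$(ii) holds for all admissible weights. We have not been able to prove the converse without log-convexity.

Condition (ii) is a genuine restriction. Thus the Piatetski-Shapiro phenomenon does occur in weighted $\ell^2$-spaces, and it does so arbitrarily close to Beurling's weights.

\begin{thm}\label{T:EX}
Let $0<\alpha<1$ and $\gamma(n)\uparrow\infty$. There is a non-negative integrable $W\in C^\infty(0,1]$ whose moment sequence is admissible and satisfies
\[
n^{-\alpha}/\gamma(n)\lesssim\omega(n)\lesssim n^{-\alpha},\qquad n\ge1,
\]
and a compact set which supports a non-trivial distribution in $\ell^2(\omega)$, but no non-trivial complex measure in $\ell^2(\omega)$.
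\end{thm}

For every admissible weight, a version of Beurling's theorem survives. It involves the geometric mean
\[
\omega_*(t):=\exp\Big(t\int_t^\infty\log\omega(u)\,\frac{du}{u^2}\Big),\qquad t>0 .
\]

\begin{thm}\label{T:STAR}
Let $\omega$ be admissible. The support of any non-trivial distribution in $\ell^2(\omega)$ carries a probability measure $\mu$ with $\sum_{k\ne0}|\wh\mu(k)|^2\omega_*(|k|)<\infty$.
\end{thm}

\begin{cor}\label{C:REG}
An admissible weight has property {\rm(B)} if $\omega(2n)\gtrsim\omega(n)$, or if $(n+1)\omega(n)$ is non-increasing. In particular, an admissible moment sequence has property {\rm(B)} under $(C_1)$ alone, and under $(C_3)$ alone with an arbitrary constant $c$.
\end{cor}

The doubling case is akin to the smooth truncation theorems for Bessel potentials, see \cite[Chapter 3]{AH}. By Theorem~\ref{T:EX}, one cannot drop both $(C_1)$ and $(C_3)$.

\subsection{The unilateral problem}
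For measures, no regularity is needed.

\begin{thm}\label{T:MEAS}
Let $\omega$ be admissible. If a compact set supports a non-trivial complex measure $\nu$ with $\sum_{n>0}|\wh\nu(n)|^2\omega(n)<\infty$, then it has positive $\omega$-capacity.
\end{thm}

For distributions there is an explicit criterion.

\begin{thm}\label{T:UNI}
For an admissible weight $\omega$, the following are equivalent:
\begin{enumerate}
\item[(i)] Every compact set supporting a non-trivial distribution $S$ with $\sum_{n>0}|\wh S(n)|^2\omega(n)<\infty$ has positive $\omega$-capacity.
\item[(ii)] $\displaystyle\sum_{0\le n\le N\log N}\omega(n)\lesssim\sum_{0\le n\le N}\omega(n)$ as $N\to\infty$.
\end{enumerate}
\end{thm}

Both questions of Kozma and Olevskii have affirmative answers.

\begin{cor}\label{C:KO}
\begin{enumerate}
\item[(i)] A compact set of zero logarithmic capacity supports no non-trivial distribution with $\sum_{n>0}|\wh S(n)|^2/n<\infty$.
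\item[(ii)] For $0<\alpha<1$, some compact set of zero $\alpha$-dimensional Hausdorff measure supports a non-trivial $S$ satisfying \eqref{E:KO} and $\wh S(n)\to0$ as $|n|\to\infty$.
\end{enumerate}
\end{cor}

\subsection{Notation and organization}
In Section~\ref{S:FRAME} we obtain positive measures from a distribution by moving mass between its successive mollifications. This replaces the truncation of potentials and proves Theorem~\ref{T:STAR}. That section also contains the construction behind our examples. Theorems~\ref{T:ARCS} and~\ref{T:EX} are proved in Section~\ref{S:BI}. Theorems~\ref{T:MEAS} and~\ref{T:UNI} and the two corollaries are proved in Section~\ref{S:UNI}.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ for a two-sided bound. On $\R$ we put $\wh\varphi(t)=\int\varphi(y)e^{-ity}dy$. Objects on $\T$ are regarded as periodic, so that $\varphi*S$ has coefficients $\wh\varphi(k)\wh S(k)$. If $f(y)=\int_\R\tilde f(t)e^{ity}dt$, we call the support of $\tilde f$ the spectrum of $f$, and set
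\[
\|f\|_A:=\int_\R|\tilde f|\,dt,\qquad [f]_w^2:=\int_\R\frac{|\tilde f|^2}{w}\,dt .
\]
Throughout, $0/0=0$. Let $w>0$ be even and non-increasing on $[0,\infty)$, and let $1\le m\le L/2$. Then $w(2t_1+\dots+2t_m)\ge\min_iw(Lt_i)$. Hence, for translates $f_1,\dots,f_m$ of $f$, Young's inequality gives
\begin{equation}\label{E:PROD}
[f_1\cdots f_m]_{w(2\,\cdot)}\le m\|f\|_A^{m-1}[f]_{w(L\,\cdot)} .
\end{equation}
Finally, let $F$ be entire, of exponential type less than $1/N$, of polynomial growth on $\R$, and with $F(0)=1$. The Paley--Wiener--Schwartz theorem, followed by convolution with a smooth probability density of small support, gives a competitor for $\lambda_w(N)$ with $|\wh\varphi|\le|F|$ on $\R$. Thus, for any $w$,
\begin{equation}\label{E:PW}
\lambda_w(N)\le\int_\R|F|^2w\,dt .
\end{equation}

\section{A transport framework}\label{S:FRAME}

In this section $\omega$ is any admissible weight.

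\subsection{Energy of positive measures}
For a positive measure $\mu$ on $\T$, put $e_\mu(t):=\sum_{|k|\le t}|\wh\mu(k)|^2$, so that
\begin{equation}\label{E:LAYER}
\|\mu\|_\omega^2=\int_0^\infty e_\mu(t)|\omega'(t)|\,dt .
\end{equation}
The following estimate is standard.

\begin{lemma}\label{L:ENERGY}
Let $t\ge1$, and let $\Dy$ be a partition of $\T$ into equal half-open arcs of length comparable to $1/t$. Then
\[
e_\mu(t)\asymp t\,(\mu\times\mu)\{|x-y|\le1/t\}\asymp t\sum_{I\in\Dy}\mu(I)^2 .
\]
In particular, $e_\mu(t')\lesssim(t'/t)e_\mu(t)$ for $t'\ge t$.
\end{lemma}

\begin{proof}
The function $t(1-t|x|)_+$ has non-negative Fourier coefficients, which are $\gtrsim1$ for $|k|\le t$. The Fej\'er kernel of degree $\lfloor t\rfloor$ is non-negative, is $\gtrsim t$ for $|x|\le1/t$, and has coefficients at most $1$. Evaluating these functions at $x-y$ and integrating against $\mu\times\mu$ gives the first comparison. The second follows by covering each arc with boundedly many arcs of comparable length and using the Cauchy--Schwarz inequality.
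\end{proof}

\subsection{Flows}
Let $S$ be a non-trivial distribution with support $E$. For $n\ge n_0$, let $\rho_n$ be a probability density supported in $[-\delta_n,\delta_n]$, with $\wh\rho_n(t)=O(1/|t|)$. Assume that $\sum_{j\ge n}\delta_j\le r_n\to0$, and set
\[
S_n:=S*\rho_n*\rho_{n+1}*\cdots .
\]
Infinite convolutions of this kind are the classical source of non-quasianalytic test functions, see \cite[Section 1.3]{Ho}. Each $S_n$ is smooth and supported within distance $r_n$ of $E$, and $S_n\to S$. By increasing $n_0$ we may assume that $S_{n_0}\not\equiv0$ and that all $r_n\le1$. Since $S_n=\rho_n*S_{n+1}$,
\begin{equation}\label{E:SUB}
|S_n|\le\rho_n*|S_{n+1}| .
\end{equation}
A \emph{flow} is a sequence of measurable functions $d_n$ on $\T$ and $\pi_n$ on $\T^2$ such that $d_{n_0}=|S_{n_0}|$ and
\[
0\le\pi_n(x,y)\le\rho_n(x-y)|S_{n+1}(y)|,\quad \int\pi_n(x,y)\,dy=d_n(x),\quad\int\pi_n(x,y)\,dx=d_{n+1}(y).
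\]
The first and third conditions imply $d_{n+1}\le|S_{n+1}|$.

\begin{lemma}\label{L:FLOW}
Flows exist. For every flow there is a non-trivial positive measure $\mu$ on $E$ such that
\[
e_\mu(1/r_n)\lesssim\frac1{r_n}\sum_{I\in\Dy_n}\Big(\int_Id_n\Big)^2\lesssim\|S_n\|_2^2,\qquad n\ge n_0,
\]
where $\Dy_n$ is a partition into equal arcs of length comparable to $r_n$.
\end{lemma}

\begin{proof}
Given $d_n\le|S_n|$, inequality \eqref{E:SUB} allows us to take
\[
\pi_n(x,y)=\frac{d_n(x)}{(\rho_n*|S_{n+1}|)(x)}\,\rho_n(x-y)|S_{n+1}(y)| .
\]
Now consider any flow. All $d_n$ have the same integral $m>0$, and there is a Markov chain $(\xi_n)$ on $\T$ such that $(\xi_n,\xi_{n+1})$ has density $\pi_n/m$. Almost surely $|\xi_{n+1}-\xi_n|\le\delta_n$ and $\operatorname{dist}(\xi_n,E)\le r_n$. Hence $\xi_n$ converges to a point $\xi\in E$, and $|\xi-\xi_n|\le r_n$. Let $\mu$ be $m$ times the law of $\xi$. Then $\mu(I)\le\int_{I+[-r_n,r_n]}d_n$ for every arc $I$. The estimates follow from Lemma~\ref{L:ENERGY} and the Cauchy--Schwarz inequality.
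\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:STAR}]
We may assume that $\omega(0)=1$ and that $\int_1^\infty\psi(u)u^{-2}du<\infty$, since otherwise $\omega_*=0$. For $j\ge1$ choose $T_j>0$ with $\psi(T_j)=j$, and let $p(t)=\#\{j:T_j\le t\}$. Then $\psi-1\le p\le\psi$ on $[0,\infty)$, so $\sum1/T_j<\infty$. Let $\rho_j$ be the uniform density on $[-3/T_j,3/T_j]$, and let $r_j=3\sum_{i\ge j}1/T_i$. Since $|\wh\rho_j(k)|\le1/e$ for $|k|\ge T_j$,
\[
\sum_je^{-j}\|S_j\|_2^2\lesssim\sum_k|\wh S(k)|^2\sum_je^{-j-2(p(|k|)-j+1)_+}\lesssim\sum_k|\wh S(k)|^2e^{-p(|k|)}\lesssim\|S\|^2_\omega .
\]
On the other hand, with $j=p(t)+1$,
\[
\omega_*(t)\le\exp\Big(-t\int_t^\infty p(u)\frac{du}{u^2}\Big)=\exp\Big(-\sum_i\min(1,t/T_i)\Big)=e^{1-j}e^{-tr_j/3}.
\]
Let $\mu$ be given by Lemma~\ref{L:FLOW}. By the last assertion of Lemma~\ref{L:ENERGY},
\[
\sum_{|k|\ge T_{n_0}}|\wh\mu(k)|^2\omega_*(|k|)\lesssim\sum_{j\ge n_0}e^{-j}\sum_k|\wh\mu(k)|^2e^{-|k|r_j/3}\lesssim\sum_{j\ge n_0}e^{-j}e_\mu(1/r_j)<\infty.\qedhere
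\]
\end{proof}

\subsection{Flows which spread out}
To replace $\omega_*$ by $\omega$, we must choose the flow with more care. The next proposition reduces this task to a simultaneous approximation problem on a \emph{bounded} number of intervals.

\begin{prop}\label{P:SPREAD}
For each $Q\ge2$ there is an integer $M$ with the following property. Define $N_n$ by $B(N_n)=Q^n$. Let $\Lambda\subseteq\Z$, and let $S$ be a non-trivial distribution with $\sum_{k\in\Lambda}|\wh S(k)|^2\omega(k)<\infty$. Suppose that for all large $n$ there are a probability density $\rho_n$ supported in $[-1/N_n,1/N_n]$, with $|\wh\rho_n(t)|\le CN_n/|t|$, and a bounded function $w_n\ge0$, such that:
\begin{enumerate}
\item[(a)] For all $b>0$ and $k\in\Z$,
\[
\frac1{N_n}\int_\R|\wh\rho_n(k-t)|^2w_n(t)\,dt\le C1_\Lambda(k)\min(\omega(k),\omega(N_n))+C_b(|k|+N_n)^{-b}.
\]
\item[(b)] For all $x_1,\dots,x_M\in\R$ there is a function $q$ with $\|1-q\|_A<\infty$,
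\[
|q|\le1+1/M,\qquad[1-q]_{w_n}^2\le CQ^{-n},
\]
and $|qS_{n+1}|\le1/N_n$ on each interval $|y-x_i|\le1/N_{n+1}$.
\end{enumerate}
Here $C$ and $C_b$ do not depend on $n$, $k$ or the points $x_i$. Then the support of $S$ has positive $\omega$-capacity.
\end{prop}

\begin{proof}
Concavity of $B$ gives $N_{n+1}\ge2N_n$, so we may take $r_n=2/N_n$. Let $\Dy_n$ be a partition into equal arcs of length between $1/(2N_n)$ and $1/N_n$.

\step{1}{Discarding the heaviest arcs}
For $x\in\T$ and $J\in\Dy_{n+1}$, put
\[
m_J(x)=\int_J\rho_n(x-y)|S_{n+1}(y)|\,dy .
\]
Let $\tau(x)$ be the sum of all but the $M$ largest of these numbers. Apply (b) to the centres of the $M$ omitted arcs, lifted to $\R$ as close to $x$ as possible. Insert $1=\bar q+(1-\bar q)$ in the integral $S_n(x)=\int\rho_n(x-y)S_{n+1}(y)\,dy$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{E:LOCAL}
|S_n(x)|\le(1+1/M)\tau(x)+\eta_n(x),\qquad\eta_n(x):=\frac1{N_n}+\Big(CQ^{-n}\int_\R|G_x|^2w_n\,dt\Big)^{1/2},
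\end{equation}
where
\[
G_x(t)=\int_\R\rho_n(x-y)S_{n+1}(y)e^{-ity}dy=\sum_k\wh S_{n+1}(k)\wh\rho_n(k-t)e^{i(k-t)x}.
\]
We have $|\wh S_{n+1}(k)|^2\lesssim|\wh S(k)|^2\min(1,N_{n+1}/|k|)$ and $Q^n\lesssim N_n$. Parseval's identity in $x$, and (a) with $b$ large, therefore give
\begin{equation}\label{E:ERR}
\mathcal E_n:=\frac{Q^n}{N_n}\|\eta_n\|_2^2\lesssim\frac1{N_n}+\sum_{k\in\Lambda}|\wh S(k)|^2\min(\omega(k),\omega(N_n))\min\Big(1,\frac{N_{n+1}}{|k|}\Big).
\end{equation}

\step{2}{Choosing the flow}
Suppose that $d_n\le|S_n|$ has been constructed. Fix $x$ and put $p=\min(d_n(x),\tau(x))$. Then
\[
\sum_J\min(m_J,p/M)\ge p .
\]
Indeed, either the $M$ largest $m_J$ are all at least $p/M$, or all the remaining ones are smaller than $p/M$ and contribute $\tau$. Also $\sum_Jm_J\ge d_n(x)$ by \eqref{E:SUB}. We can thus choose
\[
0\le a_J\le\min(m_J,p/M),\qquad0\le b_J\le m_J-a_J,
\]
with $\sum a_J=p$ and $\sum b_J=d_n(x)-p$. We take these numbers proportional to their upper bounds, which makes them measurable in $x$. By \eqref{E:LOCAL} we have $d_n(x)-p\le d_n(x)/M+\eta_n(x)$. Hence $c_J=a_J+b_J$ satisfies
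\[
\Big(\sum_Jc_J(x)^2\Big)^{1/2}\le\frac{2d_n(x)}{\sqrt M}+\eta_n(x).
\]
Continue the flow by setting
\[
\pi_n(x,y)=\frac{c_J(x)}{m_J(x)}\rho_n(x-y)|S_{n+1}(y)|,\qquad y\in J .
\]
Then $\int_Jd_{n+1}=\int_\T c_J(x)\,dx$, and $c_J$ vanishes outside at most eight arcs of $\Dy_n$. Put $\Phi_n=Q^n\sum_{I\in\Dy_n}(\int_Id_n)^2$. Minkowski's inequality yields
\[
\Phi_{n+1}\le8Q^{n+1}\sum_{I\in\Dy_n}\Big(\int_I\Big(\frac{2d_n}{\sqrt M}+\eta_n\Big)\Big)^2\le C_1Q\Big(\frac{\Phi_n}M+\mathcal E_n\Big),
\]
where $C_1$ is absolute. Fix $M\ge2C_1Q$. Iteration gives
\begin{equation}\label{E:PHI}
\Phi_n\lesssim2^{-n}+\sum_{n_0\le j<n}2^{j-n}\mathcal E_j .
\end{equation}

\step{3}{The energy of the limit}
Let $\mu$ be the measure of Lemma~\ref{L:FLOW}. Then $e_\mu(t)\lesssim tQ^{-n}\Phi_n$ for $t\ge N_n$. Put $\theta_n=1-\omega(N_{n+1})/\omega(N_n)$. We claim that
\[
\int_{N_n}^{N_{n+1}}t|\omega'(t)|\,dt\le2Q^{n+1}\theta_n .
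\]
The integral is at most $B(N_{n+1})$, which suffices if $\theta_n\ge1/2$. Otherwise it is at most $N_{n+1}\omega(N_n)\theta_n\le2N_{n+1}\omega(N_{n+1})\theta_n\le2B(N_{n+1})\theta_n$. Now \eqref{E:LAYER} and \eqref{E:PHI} give
\[
\|\mu\|_\omega^2\lesssim1+\sum_n\theta_n\Phi_n\lesssim1+\sum_{i\ge1}2^{-i}\sum_j\theta_{j+i}\mathcal E_j .
\]
By \eqref{E:ERR}, it remains to verify that
\[
\sum_j\theta_{j+i}\min(\omega(k),\omega(N_j))\min(1,N_{j+1}/|k|)\le(i+4)\,\omega(k).
\]
The terms with $N_j<|k|$ contribute at most $3\omega(k)$, since $N_{j+1}\ge2N_j$. For the others, we use $\theta_{j+i}\omega(N_j)\le\omega(N_j)-\omega(N_{j+i+1})$. Their sum telescopes and is at most $(i+1)\omega(k)$.
\end{proof}

\subsection{Distributions on sets of zero capacity}
In the opposite direction we use infinite products of functions close to $1$, a standard way to construct sets of multiplicity (compare \cite{LO}). The weight $w$ below need not be even, and we write $\|S\|_w^2=\sum_k|\wh S(k)|^2w(k)$.

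\begin{prop}\label{P:BUILD}
Let $w$ be non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$, with $w(t)\gtrsim(1+|t|)^{-s}$ for some $s>0$. If $\liminf_{N\to\infty}\lambda_w(N)/B(N)=0$, then some compact set of zero $\omega$-capacity supports a non-trivial distribution $S$ with $\|S\|_w<\infty$.
\end{prop}

\begin{proof}
\step{1}{One factor}
Given $\eps>0$, choose $N\ge1$ with $\eps B(N)\ge1$, and a competitor $\varphi$ for $\lambda_w(N)$ such that $G=|\wh\varphi|^2w$ has integral at most $\eps^2B(N)$. We have
\[
\int_{1/4}^{1/2}\sum_{k\ne0}G(\theta k)\,d\theta=\int_\R G(t)\sum_{2|t|\le k\le4|t|}\frac1k\,dt\lesssim\eps^2B(N).
\]
Hence some $\theta\in[1/4,1/2]$ satisfies $\sum_{k\neq0}|\wh\varphi(\theta k)|^2w(k/2)\lesssim\eps^2B(N)$. Let $m=\lceil\eps B(N)\rceil$, take independent uniformly distributed points $x_1,\dots,x_m\in\T$, and define $g\in C^\infty(\T)$ by
\begin{equation}\label{E:G}
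\wh g(k)=\wh\varphi(\theta k)\cdot\frac1m\sum_{l=1}^me^{-ikx_l}.
\end{equation}
Then $\wh g(0)=1$, and $g$ is supported on $m$ arcs of length $1/N$. For $k\ne0$, the average in \eqref{E:G} has mean square $1/m$. So with probability at least $1/2$,
\begin{equation}\label{E:GSMALL}
\sum_{k\ne0}|\wh g(k)|^2w(k/2)\le C\eps,
\end{equation}
where $C$ is absolute. Fix such a $g$. By Lemma~\ref{L:ENERGY}, any probability measure $\mu$ on its support has $e_\mu(t)\gtrsim\min(t,N)/m$. By \eqref{E:LAYER},
\begin{equation}\label{E:GCAP}
\|\mu\|_\omega^2\gtrsim B(N)/m\ge1/(2\eps).
\end{equation}

\step{2}{The product}
Considering separately $|j|\le|k|/2$ and $|j|>|k|/2$, we see that $w(k+j)\lesssim(1+|j|)^sw(k/2)$. Thus \eqref{E:GSMALL} implies $\|u(g-1)\|_w\le C(u)\sqrt\eps$ for each $u\in C^\infty(\T)$. Put $u_0=1$ and $u_j=u_{j-1}g_j$, where $g_j$ comes from Step~1 with $\eps_j\le1/j$ so small that $\|u_j-u_{j-1}\|_w\le4^{-j}\|1\|_w$. The functions $u_j$ converge in this norm, and hence as distributions, to some $S\ne0$. It is supported on $E=\bigcap_j\operatorname{supp}g_j$, which has zero $\omega$-capacity by \eqref{E:GCAP}.
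\end{proof}

\section{Supporting sets in the bilateral problem}\label{S:BI}

In this section $\omega$ is admissible and log-convex, and $\psi'$ is the right derivative of $\psi$. It is non-increasing on $[0,\infty)$. Call $X>0$ \emph{regular} if $X\psi'(X)\le2$. Then
\begin{equation}\label{E:REG}
\text{every interval $[x,x']$ with $x>0$ and $B(x')=3B(x)$ contains a regular point.}
\end{equation}
Otherwise we would have $\omega(t)\le\omega(x)(x/t)^2$ on $[x,x']$, and hence $B(x')\le B(x)+x\omega(x)\le2B(x)$. We also put
\[
\kappa(N):=\int_N^\infty\frac{\psi'(u)}u\,du=\frac1N\int_1^\infty\log\frac{\omega(N)}{\omega(vN)}\,\frac{dv}{v^2}.
\]
This non-increasing function measures the width of a mollifier whose Fourier transform follows the decay of $\omega$ beyond $N$.

\subsection{Cancellation on an interval}
If $N\kappa(N)$ is large, then an oscillating function on an interval of length $1/N$ can have as little energy as a positive function on an interval of length $\kappa(N)$. A related effect is known as superdirectivity in antenna theory \cite{BB}.

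\begin{lemma}\label{L:KAPPA}
Suppose that $\omega(n)\gtrsim(1+n)^{-s}$ for some $s$, and that $\lambda_\omega(N)\gtrsim B(N)$ for large $N$. Then $B(N)\lesssim B(1/\kappa(N))$ for large $N$.
\end{lemma}

\begin{proof}
By \eqref{E:REG} there is a regular $X\le N$ with $B(X)\ge B(N)/3$. Put $\kappa=\kappa(X)\in(0,\infty)$ and $R=X\kappa$. It suffices to show that $B(X)\lesssim B(1/\kappa)$. If $R\le30$, this follows from the concavity of $B$. For $R>30$ we shall prove that $\lambda_\omega(X)\lesssim B(1/\kappa)$.

Define $T_j>X$ by $\psi(T_j)=\psi(X)+5Rj$, $j\ge1$. For non-increasing $G\ge0$,
\begin{equation}\label{E:SUMINT}
\int_{T_1}^\infty G\psi'\,du\le5R\sum_{j\ge1}G(T_j)\le\int_X^\infty G\psi'\,du .
\end{equation}
Splitting the integral at $RX$, we get $\int_X^{T_1}\psi'(u)\,du/u\le(2\log R+5)/X\le\kappa/2$. Thus $\sigma=\sum1/T_j$ satisfies $\kappa/10\le R\sigma\le\kappa/5$. Consider
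\[
H(z)=\prod_{j\ge1}\big(1+iR\sin(z/T_j)\big),\qquad F(z)=\frac{H(z)-1}{iR\sigma z}.
\]
The $j$th factor has exponential type $1/T_j$ and modulus at most $e^{R|z|/T_j}$. Using the latter bound for a tail of the product, we see that $H$ and $F$ have type at most $\sigma\le1/(5X)$. Moreover $F(0)=1$ and $|H(z)|\le e^{\kappa|z|/5}$. By the maximum principle, $|F(z)|\lesssim1$ for $|z|\le1/\kappa$.

For real $t$, put $t^*=\max(|t|,X)$. We apply \eqref{E:SUMINT} to $G(u)=\log(1+R^2\min(1,t^2/u^2))$. Since $\log(1+R^2)\le R$ and $\int_0^\infty\log(1+a^2/u^2)\,du=\pi|a|$,
\[
\log|H(t)|^2\le\tfrac15\big(\psi(t^*)-\psi(X)+\pi t^*\psi'(t^*)\big).
\]
Concavity of $\psi$ and regularity of $X$ give $t^*\psi'(t^*)\le\psi(t^*)-\psi(X)+2$. Hence $|H(t)|^2\le4\omega(X)/\omega(t^*)$. As $1/\kappa\le X$, it follows that
\[
|F(t)|^2\omega(t)\lesssim\frac{\omega(1/\kappa)}{(\kappa t)^2},\qquad|t|\ge1/\kappa .
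\]
Now \eqref{E:PW} gives $\lambda_\omega(X)\lesssim B(1/\kappa)+\omega(1/\kappa)/\kappa\le2B(1/\kappa)$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{T:ARCS}]
If (ii) fails for some $s$, then Proposition~\ref{P:BUILD} with $w=\omega^{(s)}$ shows that (i) fails.

Assume (ii), and let $S\in\ell^2(\omega)$ be non-trivial. Then $S\in\ell^2(\omega^{(s)})$ for some $s>1$. The weight $\omega^{(s)}$ is admissible and log-convex, it dominates $\omega$, and the two have comparable partial sums. We may therefore replace $\omega$ by $\omega^{(s)}$. By Lemma~\ref{L:KAPPA} there is $K\ge1$ such that
\begin{equation}\label{E:K}
B(N)\le K\lambda_\omega(N),\qquad B(N)\le KB(1/\kappa(N))
\end{equation}
for large $N$. We apply Proposition~\ref{P:SPREAD} with $Q=7200K^2$ and $\Lambda=\Z$. Using \eqref{E:REG}, choose a regular point $X=X_n\ge N_n$ with $12KQ^n\le B(X)\le36KQ^n$, and set
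\[
v(t)=\min(\omega(t),\omega(X)),\qquad w_n(t)=v(2t).
\]

\step{1}{The mollifiers}
By \eqref{E:K} we have $B(1/\kappa(X))\ge12Q^n\ge B(12N_n)$, so $\kappa(X)\le1/(12N_n)$. Define $T_j>X$ by $\psi(T_j)=\psi(X)+j$, $j\ge1$. Then $\sum1/T_j\le\kappa(X)$. Let $\rho_n$ be the convolution of the uniform densities on $[-1/(2N_n),1/(2N_n)]$ and on all the intervals $[-6/T_j,6/T_j]$. It is supported in $[-1/N_n,1/N_n]$. At least $\psi(2t)-\psi(X)-1$ indices satisfy $T_j\le2|t|$, and each contributes a factor at most $1/3$ to $|\wh\rho_n(t)|$. Hence
\[
|\wh\rho_n(t)|^2\lesssim\min(1,N_n/|t|)^2\,w_n(t)/\omega(X).
\]
One of $|t|$ and $|k-t|$ is at least $|k|/2$, so $w_n(k-t)w_n(t)\le\omega(X)v(k)$. Integration in $t$ gives (a).

\step{2}{One interval}
Write $N=N_{n+1}$. The functional $\wh\varphi\mapsto\wh\varphi(0)$, $\varphi\in C_0^\infty(-1/N,1/N)$, has norm $\lambda_\omega(N)^{-1/2}$ with respect to $L^2(\omega\,dt)$. The Riesz representation theorem gives $f_0\in L^2(\R)$ with $f_0=1$ a.e.\ on $(-1/N,1/N)$ and $[f_0]_\omega^2\le K/B(N)$. Let $f$ be the convolution of $\operatorname{Re}f_0$ with the uniform density on $[-1/(2N),1/(2N)]$. Then $f=1$ on this interval, $[f]^2_\omega\le KQ^{-n-1}$, and
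\[
\|f\|_A^2\le\frac K{B(N)}\int_\R\omega(t)\min(1,2N/|t|)^2dt\le8K .
\]
We next remove the low frequencies. Write $f=f_1+f_2$, where $\tilde f_1=\tilde f1_{[-X,X]}$. Both terms are real, and
\[
\|f_1\|_A^2\le2B(X)[f]_\omega^2\le72K^2/Q=1/100 .
\]
Since $X$ is regular, $\log v$ is Lipschitz with constant $2/X$. Multiplication by $f_1$ therefore has norm at most $e/10$ with respect to $[\,\cdot\,]_v$. Also $[f_2]_v\le[f]_\omega$. Consequently the real function
\[
g=\frac{f_2}{1-f_1}=\sum_{j\ge0}f_1^jf_2
\]
equals $1$ on $[-1/(2N),1/(2N)]$ and satisfies $[g]_v^2\lesssim Q^{-n}$ and $\|g\|_A\le C_0:=4\sqrt K$.

\step{3}{Several intervals}
Fix $l$ so large that $P(u)=(1-u^2)(1-u^2/C_0^2)^l$ has modulus at most $1$ on $[-C_0,C_0]$. Put $L=2M\deg P$ and
\[
q(y)=\prod_{i=1}^MP\Big(g\Big(\frac{y-x_i}L\Big)\Big).
\]
Then $|q|\le1$, and $q(y)=0$ whenever $|y-x_i|\le1/N$. Since $P(0)=1$, the function $1-q$ is a fixed linear combination of products of between $1$ and $L/2$ translates of $g(\cdot/L)$. By \eqref{E:PROD},
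\[
[1-q]^2_{w_n}\lesssim[g(\cdot/L)]^2_{v(L\,\cdot)}=L[g]_v^2\lesssim Q^{-n}.
\]
This is (b), and (i) follows from Proposition~\ref{P:SPREAD}.
\end{proof}

\subsection{A counterexample near the power weights}

\begin{proof}[Proof of Theorem~\ref{T:EX}]
We may assume that $2\le\gamma(n)\le n+1$. Put $y_1=1$ and $y_{k+1}=\lfloor\gamma(y_k)\rfloor y_k$, so that $2\le y_{k+1}/y_k\to\infty$. Let $W=\sum W_k$, where $W_k\ge0$ is smooth, has integral $y_k^{-\alpha}$, and is supported where $e^{-2/y_k}<1-t<e^{-1/y_k}$. Then
\[
\sum_ky_k^{-\alpha}e^{-2n/y_k}\le\omega(n)\le\sum_ky_k^{-\alpha}e^{-n/y_k}.
\]
The right side is $O(n^{-\alpha})$. For $y_k\le n\le y_{k+1}$, the left side is at least $e^{-2}y_{k+1}^{-\alpha}\ge e^{-2}n^{-\alpha}/\gamma(n)$. In particular $\omega\asymp\omega^{(2)}$. Since
\[
B(y_k)\ge y_k\omega(y_k)\ge e^{-2}y_k^{1-\alpha},
\]
the weight is admissible.

For fixed $v\ge1$ we have $y_k^\alpha\omega(vy_k)\le e^{-\lfloor v\rfloor}+o(1)$ as $k\to\infty$. Fatou's lemma gives
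\[
\liminf_{k\to\infty}y_k\kappa(y_k)\ge\int_1^\infty(\lfloor v\rfloor-2)_+\frac{dv}{v^2}=\infty .
\]
Thus $1/\kappa(y_k)=o(y_k)$, and
\[
B(1/\kappa(y_k))\lesssim\sum_{j<k}y_j^{1-\alpha}+\big(1+1/\kappa(y_k)\big)y_k^{-\alpha}=o(B(y_k)).
\]
By Lemma~\ref{L:KAPPA}, $\liminf\lambda_\omega(N)/B(N)=0$. Proposition~\ref{P:BUILD} gives a set of zero $\omega$-capacity supporting a non-trivial distribution in $\ell^2(\omega)$. By Theorem~\ref{T:MEAS}, proved next, this set supports no non-trivial complex measure in $\ell^2(\omega)$.
\end{proof}

\section{Supporting sets in the unilateral problem}\label{S:UNI}

\subsection{Complex measures}
As in \cite{BLM}, we use analytic functions which are small on $E$ and close to $1$ in the dual norm. To avoid regularity assumptions, we build them as products of polynomials with geometrically increasing degrees.

\begin{proof}[Proof of Theorem~\ref{T:MEAS}]
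Suppose that $\nu$ is supported on a compact set $E$ of zero $\omega$-capacity. Fix $k\in\Z$. We show that $\wh\nu(k)=0$. Take an integer $m>|k|$, and put $a_j=\omega(3m2^j)-\omega(3m2^{j+1})$ for $j\ge0$.

\step{1}{A dyadic potential}
By \eqref{E:LAYER} and Lemma~\ref{L:ENERGY}, $\sum_ja_je_\mu(2^j)=\infty$ for every probability measure $\mu$ on $E$. The partial sums are weak-star continuous in $\mu$, so they diverge uniformly by compactness. Let $\Dy_j$ be the partition into $2^j$ dyadic arcs. By Lemma~\ref{L:ENERGY},
\[
\Gamma_J:=\min_\mu\sum_{j\le J}a_j2^j\sum_{I\in\Dy_j}\mu(I)^2\to\infty,\qquad J\to\infty .
\]
The minimum is attained, since only the masses of the arcs in $\Dy_J$ matter. Let $\mu$ be a minimizer, and let $I_j(x)\in\Dy_j$ contain $x$. Varying $\mu$ towards the point mass at $x\in E$ gives $\sum_{j\le J}a_j2^j\mu(I_j(x))\ge\Gamma_J$. Hence the functions
\[
g_j(x)=\tfrac12\min\big(1,a_j2^j\mu(I_j(x))/\Gamma_J\big),\qquad0\le j\le J,
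\]
satisfy $\sum_jg_j\ge1/2$ on $E$ and $\sum_j\|g_j\|_2^2/a_j\lesssim1/\Gamma_J$.

\step{2}{A product of outer polynomials}
Let $h_j$ be the convolution of $g_j$ with the Fej\'er kernel of degree $2^j-1$. Since $g_j\geq 0$ is constant on the arcs of $\Dy_j$, we have $cg_j\le h_j\le1/2$ with an absolute $c>0$. By the Fej\'er--Riesz theorem there is an analytic polynomial $q_j$ of degree less than $2^j$, zero-free in the closed disc and positive at the origin, with $|q_j|^2=1-h_j$ on the circle. Since $\operatorname{Re}\log q_j\le0$,
\[
\|1-q_j^m\|_2\le m\|\log q_j\|_2\le\sqrt2\,m\big\|\log|q_j|\big\|_2\lesssim m\|g_j\|_2 .
\]
The polynomial $f=\prod_{j\le J}q_j^m$ satisfies $|f|\le e^{-cm/4}$ on $E$. Moreover $1-f=\sum_ju_j$, where $u_j=(1-q_j^m)\prod_{i<j}q_i^m$ has degree at most $m2^{j+1}$ and $\|u_j\|_2\lesssim m\|g_j\|_2$. Therefore
\begin{align*}
|\wh\nu(k)|&\le\Big|\int e^{-ikx}\bar f\,d\nu\Big|+C\sum_j\|u_j\|_2\Big(\sum_{k\le n\le3m2^j}|\wh\nu(n)|^2\Big)^{1/2}\\
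&\le e^{-cm/4}\|\nu\|+Cm\Gamma_J^{-1/2}\Big(\sum_{n\ge k}|\wh\nu(n)|^2\omega(n)\Big)^{1/2}.
\end{align*}
The last step is the Cauchy--Schwarz inequality with weights $a_j$. Let $J\to\infty$, and then $m\to\infty$.
\end{proof}

\subsection{Distributions}
For integers $l\ge2$, consider the polynomial
\[
P_l(z)=(1-z)\sum_{j=0}^{l^2-1}(\theta z)^j=\frac{1-z}{1-\theta z}\big(1-(\theta z)^{l^2}\big),\qquad\theta=1-1/l .
\]
It has degree $l^2$, and for $|z|\le1$,
\begin{equation}\label{E:POLY}
P_l(0)=1,\qquad|P_l(z)|\le l|1-z|,\qquad|P_l(z)|\le\frac{2(1+e^{-l})}{1+\theta}\le1+\frac2l .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:UNI}]
Condition (ii) is equivalent to $B(N\log N)\lesssim B(N)$.

\step{1}{Necessity of {\rm(ii)}}
Let $w(t)=\omega(t)$ for $t\ge0$, and $w(t)=\omega(0)(1+|t|)^{-4}$ for $t<0$. Given $x\ge3$ and $1\le L\le\log x$, put $N=Lx$ and
\begin{equation}\label{E:F}
F(z)=\Big(\frac{\sin\zeta}\zeta\Big)^2,\qquad\zeta^2=\frac{z(z+LN)}{9N^2}.
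\end{equation}
This is an entire function of type $2/(3N)$, with $F(0)=1$. For $t>0$ we have $|F(t)|\le\min(1,9x/t)$. For $t\le-LN$ we have $|F(t)|\le1$. For $-LN\le t\le0$,
\[
|F(t)|\le\exp\sqrt{|t|/x}\le e^L\le x .
\]
Hence $|F(t)|\le e+|t|$ for all $t<0$, and \eqref{E:PW} gives
\begin{equation}\label{E:GAIN}
\lambda_w(Lx)\le\int_\R|F|^2w\,dt\lesssim B(x).
\end{equation}
If (ii) fails, take $L=\log x$. Proposition~\ref{P:BUILD} then shows that (i) fails.

\step{2}{Scales and mollifiers}
From now on we assume (ii) and let $S$ be as in (i). By iteration, there is $Q_0\ge2$ with $B(N\log^7N)\le Q_0B(N)$ for large $N$. We apply Proposition~\ref{P:SPREAD} with $Q=Q_0^5$ and $\Lambda=\{k>0\}$. Below, $n$ is large and the constants may depend on $M$. Define $Z_0,\dots,Z_5$ by $B(Z_i)=Q_0^iQ^n$. Then
\[
Z_0=N_n,\qquad Z_5=N_{n+1},\qquad Z_{i+1}\ge Z_i\log^7Z_i .
\]
Fix a probability density $\rho$ on $[-1,1]$ with $|\wh\rho(t)|\lesssim e^{-\sqrt{|t|}}$, for instance a convolution of uniform densities of widths proportional to $j^{-3/2}$. Set
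\[
\rho_n(y)=N_n\rho(N_ny),\qquad Y=N_n\log^3N_n,\qquad w_n(t)=\omega(2t)1_{[Y,\infty)}(t).
\]
If $k>0$ and $t\ge k/2$, then $w_n(t)\le\min(\omega(k),\omega(N_n))$. For all other pairs with $t\ge Y$, we have $|k-t|\ge(|k|+Y)/3$. If $|u|\ge Y/3$, then $|u|/N_n\gtrsim\log^3|u|$, so $|\wh\rho_n(u)|\le C_b|u|^{-b}$ for every $b$. Since $\int|\wh\rho_n|^2\lesssim N_n$, this proves (a). As $\wh S$ grows at most polynomially, we can also fix $a\ge2$ with
\begin{equation}\label{E:SUP}
\|S_{n+1}\|_\infty\lesssim N_{n+1}^{a-2}.
\end{equation}

\step{3}{Vanishing at the points}
Let $x_1,\dots,x_M$ be given. Fix $d\geq 2$ with $(1+2/d)^M\le1+1/(2M)$, and put $D=2Md^2$. Define
\[
h_1(y)=\frac D{B(Z_2)-B(Z_1)}\int_{Z_1/D}^{Z_2/D}\omega(Dt)e^{ity}dt,\qquad q_1(y)=\prod_{i=1}^MP_d(h_1(y-x_i)).
\]
Then $h_1(0)=\|h_1\|_A=1$ and $[h_1]^2_{\omega(D\,\cdot)}=D/(B(Z_2)-B(Z_1))\lesssim Q^{-n}$. The function $1-q_1$ is a fixed linear combination of products of between $1$ and $D/2$ translates of $h_1$. Its spectrum lies in $[Z_1/D,Z_2/2]\subset[Y,\infty)$. By \eqref{E:PROD} and \eqref{E:POLY}, for each $i$,
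\begin{equation}\label{E:Q1}
[1-q_1]^2_{w_n}\lesssim Q^{-n},\qquad|q_1|\le1+\frac1{2M},\qquad|q_1(y)|\lesssim\min(1,Z_2|y-x_i|).
\end{equation}

\step{4}{Raising the order of vanishing}
There is $U\in[Z_3,Z_4]$ with
\[
\omega(U)\ge\tfrac12Q^nZ_3^{1/2}U^{-3/2},
\]
since otherwise $B(Z_4)-B(Z_3)<Q^n$. Put $l=\lceil a(1+\log U)\rceil$ and $V=U/(8Ml^3)$. Then $V\gtrsim Z_3/\log^3Z_3$, so $V/Z_2\to\infty$. Define
\[
h_2(y)=\frac1V\int_V^{2V}e^{ity}dt,\qquad q_2(y)=\prod_{i=1}^MP_l(h_2(y-x_i))^l,\qquad q=q_1q_2 .
\]
Since $|P_l^l|\le e^2$ in the disc, the Schwarz lemma gives $|1-P_l(z)^l|\le(1+e^2)|z|$. Also $|h_2(y)|\le\min(1,2/(V|y|))$. Hence $u=q_1-q=q_1(1-q_2)$ satisfies
\[
|u(y)|\lesssim\sum_{i=1}^M\frac{\min(1,Z_2|y-x_i|)}{V|y-x_i|},\qquad\|u\|_\infty\lesssim\frac{Z_2}V,\qquad\|u\|_2^2\lesssim\frac{Z_2}{V^2}.
\]
In particular $|q|\le1+1/M$ for large $n$. The spectrum of $u$ lies in $[V,U/4+Z_2/2]\subset[Y,U/2]$, where $w_n\ge\omega(U)$. Therefore
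\[
[u]_{w_n}^2\lesssim\frac{Z_2}{V^2\omega(U)}\lesssim Q^{-n}\frac{Z_2\log^6U}{\sqrt{Z_3U}}\le Q^{-n}\frac{Z_2\log^6Z_3}{Z_3}\lesssim Q^{-n}.
\]
Together with \eqref{E:Q1}, this gives $[1-q]_{w_n}^2\lesssim Q^{-n}$. Finally, if $|y-x_i|\le1/N_{n+1}$, then \eqref{E:POLY} and $N_{n+1}\ge eU$ yield
\[
|q(y)|\lesssim\Big(\frac{2lV}{N_{n+1}}\Big)^l\le\Big(\frac U{N_{n+1}}\Big)^{a+a\log U}\le N_{n+1}^{-a}.
\]
In view of \eqref{E:SUP}, condition (b) holds. Proposition~\ref{P:SPREAD} now gives (i).
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{C:REG}]
If $\omega(2n)\gtrsim\omega(n)$, then $\omega(vt)\gtrsim v^{-C}\omega(t)$ for $v,t\ge1$. Hence $\omega_*\asymp\omega$ on $[1,\infty)$, and Theorem~\ref{T:STAR} applies. If $(n+1)\omega(n)$ is non-increasing, then
\[
\sum_{N<n\le N^2}\omega(n)\lesssim N\omega(N)\log N\lesssim\sum_{0\le n\le N}\omega(n),
\]
and Theorem~\ref{T:UNI} applies.

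For a moment sequence, $(n+1)\omega(n)=\int_0^1W(1-u^{1/(n+1)})\,du$ is monotone in $n$ whenever $W$ is monotone. If it is non-decreasing, then $\omega(2n)\ge\omega(n)/2$. So $(C_1)$ puts us in one of the two cases above. If $W(t)\le cW(t/2)$, then
\[
\omega(2n)\ge\frac1c\int_0^{1/2}(1-2t)^nW(2t)\,dt=\frac{\omega(n)}{2c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:KO}]
Part (i) is Theorem~\ref{T:UNI} for $\omega(n)=1/(1+n)$. For this weight, positive $\omega$-capacity means positive logarithmic capacity \cite[Chapter III]{KS}.

For (ii), let $\omega(n)=(1+n)^{\alpha-1}$, so that $B(N)\asymp N^\alpha$. We run the proof of Proposition~\ref{P:BUILD} with the weight $w$ from \eqref{E:GAIN} and with $|\wh\varphi|\le|F|$, where $F$ is given by \eqref{E:F}. Given $\eps$, estimate \eqref{E:GAIN} lets us fix $L$ so that $\int|F|^2w\le\eps^2B(N)$ for all large $N$. For this $L$ we have $|F(t)|\le C_L\min(1,N/|t|)$ on $\R$. Hence the coefficients \eqref{E:G} are $O(1/N)$ for $|k|>N^2$. Since $m\asymp\eps N^\alpha$, Hoeffding's inequality and a union bound show that $|\wh g(k)|\le\eps$ for all $0<|k|\le N^2$, with probability tending to $1$ as $N\to\infty$. We can thus require $\sup_{k\ne0}|\wh g(k)|\le\eps$ in addition to \eqref{E:GSMALL}.

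In Step~2 of that proof, we also require $\eps_j\sum_k|\wh u_{j-1}(k)|\le2^{-j}$. Then $\wh u_j\to\wh S$ uniformly on $\Z$, so $\wh S(n)\to0$ as $|n|\to\infty$. For each $j$, the set $E$ is covered by $m$ arcs of length $1/N$ with $mN^{-\alpha}\lesssim\eps_j$. Its $\alpha$-dimensional Hausdorff measure is therefore zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{BLM} L.~Bergqvist, A.~Limani and B.~Malman, \emph{Uniqueness sets in weighted $\ell^2$-spaces via simultaneous approximation}, arXiv:2609.24307 (2026).

\bibitem{Be} A.~Beurling, \emph{Sur les spectres des fonctions}, Analyse harmonique, Colloques Internationaux du CNRS, Paris, 1949.

\bibitem{BD} A.~Beurling and J.~Deny, \emph{Dirichlet spaces}, Proc. Nat. Acad. Sci. U.S.A., 45 (1959), pp.~208--215.

\bibitem{BB} C.~J. Bouwkamp and N.~G. de Bruijn, \emph{The problem of optimum antenna current distribution}, Philips Research Reports, 1 (1946), pp.~135--158.

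\bibitem{BC} L.~Brown and W.~Cohn, \emph{Some examples of cyclic vectors in the Dirichlet space}, Proc. Amer. Math. Soc., 95 (1985), pp.~42--46.

\bibitem{CH} N.~Chalmoukis and M.~Hartz, \emph{Totally null sets and capacity in Dirichlet type spaces}, J. London Math. Soc., 106 (2022), pp.~2030--2049.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, Berlin, 1983.

\bibitem{KS} J.-P. Kahane and R.~Salem, \emph{Ensembles parfaits et s\'eries trigonom\'etriques}, 2nd ed., Hermann, Paris, 1994.

\bibitem{KO} G.~Kozma and A.~Olevskii, \emph{Singular distributions, dimension of support, and symmetry of Fourier transform}, Ann. Inst. Fourier, 63 (2013), pp.~1205--1226.

\bibitem{LO} N.~Lev and A.~Olevskii, \emph{Wiener's `closure of translates' problem and Piatetski-Shapiro's uniqueness phenomenon}, Ann. of Math., 174 (2011), pp.~519--541.

\bibitem{PS} I.~Piatetski-Shapiro, \emph{Selected Works of Ilya Piatetski-Shapiro}, American Mathematical Society, Providence, RI, 2000.

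\end{thebibliography}
\end{document}
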